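\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of Translational Tiling with a Single\\ Star-Shaped Tile Arbitrarily Close to the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Venkov and McMullen, a convex body that tiles $\R^n$ by translations has a lattice tiling, and convex translational tiles can be recognized by an algorithm. This paper shows that both conclusions fail under arbitrarily small departures from convexity. For every $n\geq 6$ and $\varepsilon>0$, translational tiling of $\R^n$ with one star-shaped polyhedron lying between concentric cubes of sides $1-\varepsilon$ and $1+\varepsilon$ is undecidable, and some such polyhedra are aperiodic. The only external result used in the proof is Berger's theorem. Building on a reduction of Demaine and Langerman, we also show that translational tiling with one polyhedron homeomorphic to a ball is undecidable in $\R^3$, the lowest possible dimension.
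\end{abstract}

\section{Introduction}

The study of undecidability in tiling starts from a question of Wang \cite{wang61}. A \textit{Wang tile} is a unit square with colored edges. \textit{Wang's domino problem} asks whether translates of the members of a given finite set of Wang tiles can fill the square grid so that touching edges agree in color.

\begin{Theorem}[\cite{b66}]\label{thm_berger}
No algorithm solves Wang's domino problem.
\end{Theorem}

Golomb \cite{g70} replaced the colors by bumps and dents, which turns this into a theorem about shapes. Much later work has aimed at using fewer shapes. In the plane, translational tiling is undecidable for $11$ polyominoes \cite{o09}, and this number has been lowered to $5$ \cite{k5} and $4$ \cite{s25}. In three dimensions, Yang and Zhang \cite{yz24} proved undecidability for $6$ polycubes and Kim \cite{k2} for $2$. Yang and Zhang also repeated a question of Greenfeld and Tao \cite{gt25}: does one tile suffice in some fixed dimension?

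A translational tiling of $\R^n$ is \textit{periodic} if it has $n$ linearly independent periods. A tile is \textit{aperiodic} if it has translational tilings but no periodic one. Greenfeld and Tao \cite{gt24} found aperiodic tiles in very high dimensions, and Greenfeld and Kolountzakis \cite{gk} made them connected. A three-dimensional aperiodic tile was given in \cite{oa26}. Demaine and Langerman then answered the question.

\begin{Theorem}[\cite{dl26}]\label{thm_dl}
It is undecidable whether a given connected polycube tiles $\R^3$ by translations.
\end{Theorem}

So in dimensions three and above, restricting the number of tiles does not restore order. Restricting their shape can. A topological disk that tiles the plane by translations has a lattice tiling \cite{bn91,k92}, and convexity has the same effect in every dimension.

\begin{Theorem}[\cite{v54,m80}]\label{thm_vm}
A convex body tiles $\R^n$ by translations if and only if it is a centrally symmetric polytope with centrally symmetric facets, each of whose belts has $4$ or $6$ facets. In this case it has a lattice tiling.
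\end{Theorem}

The tiles of \cite{gk,dl26} are very far from these two classes. They consist of scattered pieces joined by bridges or corridors, and their rules act between distant copies. This leaves the following problem.

\begin{Problem}\label{pro_main}
Which conditions on the shape of a single translational tile force periodicity or decidability? Is it enough that the tile is a topological ball, or star-shaped, or very close to a convex tile?
\end{Problem}

Stein \cite{st72} showed that a star-shaped tile need not have a \emph{lattice} tiling, but his example tiles periodically. Our main result is that the three conditions of Problem \ref{pro_main} are not enough even when imposed together. In this paper a \textit{polyhedron} is a finite union of full-dimensional convex polytopes with rational vertices, and tilings may use arbitrary real translations. Let $K=[-\frac12,\frac12]^n$.

\begin{Theorem}\label{thm_main}
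Let $n\geq6$ and $\varepsilon>0$. From a finite set $W$ of Wang tiles one can compute a polyhedron $P\subset\R^n$ with the following properties.
\begin{enumerate}
\item $P$ is star-shaped and homeomorphic to a ball, and $(1-\varepsilon)K\subset P\subset(1+\varepsilon)K$.
\item $P$ tiles $\R^n$ by translations if and only if $W$ tiles the plane.
\item No translational tiling with $P$ is periodic.
\end{enumerate}
Hence translational tiling with one such polyhedron is undecidable, and some such polyhedra are aperiodic.
\end{Theorem}

If we ask only for a topological ball, the dimension can be lowered to $3$. By the result on disks, it cannot be lowered further.

\begin{Theorem}\label{thm_ball}
Translational tiling of $\R^3$ with a single polyhedron homeomorphic to a ball is undecidable, and some such polyhedra are aperiodic.
\end{Theorem}

Theorem \ref{thm_main} is proved by reduction from Wang's domino problem. Three ideas come from earlier work. Treating a tiling as the graph of a function that satisfies a system of equations is due to Greenfeld and Tao \cite{gt24}. Using valuations of integers as the coordinates of a Wang tiling is due to Aanderaa and Lewis \cite{al74} and to Greenfeld and Tao \cite{gt25}. Keeping the dimension fixed by means of coprime moduli follows \cite{oa26,dl26}.

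The new difficulty is that a tile close to the cube touches only its immediate neighbors, and that star-shapedness limits how many of them can compete for the same piece of space. We therefore need a system in which every equation involves at most three mutually adjacent cubes. To get one, we replace the many-column Sudoku of \cite{gt25} by a rule on three colorings of $\Z$, and we introduce a three-piece partition that copies a bit from one prime modulus to another. The equations are then realized by thin convex lenses on the boundary of the cube.

Section \ref{sec_block} presents the building blocks. Sections \ref{sec_proof} and \ref{sec_ball} prove Theorems \ref{thm_main} and \ref{thm_ball}. Section \ref{sec_conclude} lists some open problems.

\section{Building Blocks}\label{sec_block}

We write $\Z_m=\Z/m\Z$. The standard basis vectors are $e_1,e_2,\dots$, and $|\cdot|$ is the maximum norm, in which all distances are measured unless stated otherwise.

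\subsection{Rulers}

Every nonzero integer can be written uniquely as $N=(-2)^{\nu(N)}u$ with $u$ odd. Fix $d\geq4$. A \textit{$d$-signature} is a pair $(\lambda,u)\in\Z_d\times\Z_{2^d}$ with $u$ odd. The $d$-signature of $N$ is the reduction of $(\nu(N),u)$. For $a\in\Z_{2^d}$, let $\ord a$ be the largest $j\leq d$ with $2^j\mid a$.

Three signatures $(\lambda_i,u_i)$ are \textit{admissible} if, after some permutation of the indices, there is an integer $j\geq1$ with
\begin{equation}\label{eq_adm}
\lambda_1=\lambda_2,\qquad \lambda_3=\lambda_1+j,\qquad u_1+u_2+(-2)^ju_3=0.
\end{equation}
It suffices to test $j\leq 2d$. If three nonzero integers have sum zero, then two of them have the same value of $\nu$ and the third has a larger one. So their signatures are admissible.

\begin{Lemma}\label{lem_read}
Suppose that three signatures are admissible, $\lambda_1=\lambda_2$, and $j=\ord(u_1+u_2)<d$. If $\lambda_3\neq\lambda_1$ or $u_3\notin\{-u_1,-u_2\}$, then \eqref{eq_adm} holds with this $j$ and without a permutation.
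\end{Lemma}

\begin{proof}
Suppose that admissibility is witnessed with index $2$ in the last role and some exponent $j'$. Then $\lambda_3=\lambda_1$. Also $\lambda_2=\lambda_1+j'$ gives $d\mid j'$, so $u_3=-u_1$. This contradicts the hypothesis. Index $1$ is excluded in the same way. So index $3$ has the last role, and the exponent must be $\ord(u_1+u_2)$.
\end{proof}

Now let $(\lambda_i,u_i)$, $i=1,2,3$, be functions from $\Z$ to $d$-signatures. A \textit{level} of \textit{depth} $k$ is a triple $(H_1,H_2,H_3)$ of residue classes modulo $2^{k+1}$ such that
\begin{itemize}
\item $H_1+H_2+H_3=2^k+2^{k+1}\Z$;
\item there is a \textit{label} $\lambda$ with $\lambda_i(x)=\lambda$ for all $i$ and all $x\in H_i$;
\item there is a \textit{step} $\delta\equiv2\pmod4$ with $u_i(x+2^{k+1})-u_i(x)=\delta$ for all $i$ and all $x\in H_i$.
\end{itemize}
The model is $H_i=\{N:\nu(N)=k\}$. The next lemma says that one level forces all the deeper ones, like the marks on a ruler.

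\begin{Lemma}\label{lem_ruler}
Let $(H_i)$ be a level of depth $k$, label $\lambda$ and step $\delta$. Suppose that the signatures are admissible at every zero-sum triple $(x_1,x_2,x_3)$ with $x_i\in H_i+2^k\Z$. Then there is a level $(H_i')$ of depth $k+1$, label $\lambda+1$ and step congruent to $-\delta$ modulo $2^{d-1}$, with $H_i'\subset H_i+2^k$.

Moreover, let $x_1\in H_1$, $x_2\in H_2$, $x_3=-x_1-x_2$ and $j=\ord(u_1(x_1)+u_2(x_2))$. If $j<d$, then \eqref{eq_adm} holds at this triple. If $j=1$, then $x_3\in H_3'$. The same is true with the indices permuted.
\end{Lemma}

\begin{proof}
Let $z\in H_3+2^k=-H_1-H_2$. The sum $S(z)=u_1(x)+u_2(-x-z)$ does not depend on $x\in H_1$. It is even, and $S(z+2^{k+1})=S(z)-\delta$. As $x$ varies, $u_1(x)$ takes every odd value, so we can choose $x$ with $u_3(z)\notin\{-u_1(x),-u_2(-x-z)\}$. If $j=\ord S(z)<d$, Lemma \ref{lem_read} gives
\[
\lambda_3(z)=\lambda+j,\qquad S(z)+(-2)^ju_3(z)=0 .
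\]
Let $H_3'$ be the set of $z$ with $\ord S(z)=1$. It is a residue class modulo $h=2^{k+2}$. On it $\lambda_3=\lambda+1$ and $2u_3=S$. Define $H_1'$ and $H_2'$ symmetrically. The second paragraph of the lemma now holds, and
\begin{equation}\label{eq_step}
\Delta_i(x):=u_i(x+h)-u_i(x)\equiv-\delta\pmod{2^{d-1}}\qquad(x\in H_i').
\end{equation}
Choose $x_i\in H_i$ with $u_i(x_i)\equiv1\pmod4$. Then $-x_1-x_2\in H_3'$, and similarly for the other indices. So $H_1'+H_2'+H_3'$ contains $-2(x_1+x_2+x_3)$, which is $2^{k+1}$ modulo $h$.

It remains to show that all the values $\Delta_i(x)$ are equal modulo $2^d$. Let $x\in H_1'$ and $y\in H_2'$. By \eqref{eq_step}, the residue of $u_1(x)+u_2(y)$ modulo $8$ depends only on $z=-x-y$. It cycles through the four even residues as $z$ moves in steps of $h$. Call $z$ \textit{good} if this residue is nonzero, so that its order $j$ is $1$ or $2$.

Fix a good $z$. Since $u_1(x)$ takes four values modulo $8$, we can again choose $x$ with $u_3(z)\notin\{-u_1(x),-u_2(-x-z)\}$. Lemma \ref{lem_read} gives $\lambda_3(z)=\lambda+1+j\neq\lambda+1$. Therefore Lemma \ref{lem_read} applies to every $x\in H_1'$, and $u_1(x)+u_2(-x-z)=-(-2)^ju_3(z)$ is independent of $x$.

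Comparing the pairs $(x+h,y)$ and $(x,y+h)$, we get $\Delta_1(x)=\Delta_2(y)$ whenever $-x-y-h$ is good. Each $x$ excludes only one of the four classes of $y$ modulo $4h$, so any two values of $x$ have a suitable $y$ in common. Thus $\Delta_1$ is constant, and $\Delta_2$ equals the same constant. By symmetry so does $\Delta_3$.
\end{proof}

Lemma \ref{lem_ruler} can be iterated to give levels $(H_i'),(H_i''),\dots$. The set $H_i+2^k$ consists of two classes modulo $2^{k+2}$. One is $H_i'$, and the other contains $H_i''$, which has label $\lambda+2$. Hence
\begin{equation}\label{eq_unique}
\text{$H_i'$ is the only class modulo $2^{k+2}$ in $H_i+2^k$ on which $\lambda_i$ is always $\lambda+1$.}
\end{equation}

\subsection{Wires}

Let $G$ be a finite abelian group. In $\Z^4$ put $v_2=e_2-e_1$ and $v_3=e_3-e_1$. A \textit{shape} is either a pair $\{0,v\}$ with $0\ne v\in\{-1,0,1\}^4$, or the equilateral triangle $\{0,v_2,v_3\}$. A \textit{local equation} for a function $f:\Z^4\to G$ is given by a shape $O$ and sets $E_c\subset G$ for $c\in O$. It requires that
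\begin{equation}\label{eq_local}
\text{for every $x\in\Z^4$, the sets $E_c+f(x+c)$, $c\in O$, partition $G$.}
\end{equation}
A \textit{local system} is a finite set of local equations.

A \textit{coordinate} is a surjective homomorphism $a:G\to\Z_p$ with $p$ prime. We write $a(x)$ for $a(f(x))$. For a shape $\{0,v\}$ and $\kappa\in\Z_p$, the condition
\begin{equation}\label{eq_shift}
a(x+v)=a(x)+\kappa\quad\text{for all }x
\end{equation}
is a local equation: take $E_0=a^{-1}(0)$ and $E_v=G\setminus a^{-1}(-\kappa)$. If $\kappa=0$, we say that $a$ is \textit{invariant} under $v$. Put
\[
Da(x)=a(x)-a(x+v_3),
\]
and call $(s,t)=(x_1+x_2+x_3,\,x_4)\in\Z^2$ the \textit{site} of $x$.

\begin{Lemma}\label{lem_wire}
Let $a$ and $b$ be coordinates modulo primes $p<q$. There is a local system, called the \emph{wire} between $a$ and $b$, which holds if and only if $a$ is invariant under $v_3-v_2$, $b$ is invariant under $v_2$, and
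\[
(Da(x),Db(x))\in\{(0,0),(1,1)\}\quad\text{for all }x .
\]
When it holds, the common value $0$ or $1$ depends only on the site of $x$.
\end{Lemma}

\begin{proof}
Impose the two invariances by \eqref{eq_shift}. In $\Z_p\times\Z_q$ consider the disjoint sets
\begin{align*}
A&=\{(i,-i):0\leq i\leq p-1\},\\
C&=\{(i,1-i):1\leq i\leq p-1\}\cup\{(0,j):1\leq j\leq q-p+1\}.
\end{align*}
Column $i\neq0$ of $A\cup C$ is $\{-i,1-i\}$, and column $0$ is $\{0,\dots,q-p+1\}$. In each column, $A$ takes the first listed point and $C$ the rest. Likewise $A+(1,0)$ takes the last point and $C-(0,1)$ the rest (Figure \ref{fig_wire}).

Conversely, suppose that $A+(X,0)$ and $C-(0,Y)$ partition $A\cup C$. Column $1$ shows that $Y\in\{0,1\}$. Then $A+(X,0)$ is $A$ or $A+(1,0)$, respectively. The points of $A$ lie in different rows, so $X=0$ or $X=1$, respectively.

The map $(a,b):G\to\Z_p\times\Z_q$ is surjective because $p\neq q$. Let $E_0$, $E_{v_3}$ and $E_{v_2}$ be the preimages of $A$, $C$ and the complement of $A\cup C$. Subtract $f(x+v_2)$ from the three sets in \eqref{eq_local}. By the two invariances, the equation says exactly that $A+(Da(x),0)$ and $C-(0,Db(x))$ partition $A\cup C$. This proves the first assertion.

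The common value is invariant under both $v_3-v_2$ and $v_2$. These two vectors generate the kernel of the site map.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|}\hline
 &A&C\\\hline C& &A\\\hline C& & \\\hline C& & \\\hline A&C& \\\hline
\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{|c|c|c|}\hline
 &C&A\\\hline A& &C\\\hline C& & \\\hline C& & \\\hline C&A& \\\hline
\end{array}
\]
\caption{The two states of a wire on $\Z_3\times\Z_5$. The set $A$ moves right and $C$ moves down.}\label{fig_wire}
\end{figure}

\subsection{Keys}

The last building block is a form of the usual bump and dent. Let $P_0\subset\R^n$ be a polyhedron. A \textit{key} consists of a small $n$-simplex $S$, a finite set $M\subset\R^n$ and a vector $e$. For each $m\in M$, the simplex $S+m$ is attached to a facet of $P_0$ from the outside, and $S+m-e$ is cut out of $P_0$ along a facet. After several keys have been made at disjoint places, the resulting polyhedron $P$ satisfies
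\begin{equation}\label{eq_key}
1_P=1_{P_0}+\sum_{\text{keys}}\ \sum_{m\in M}\left(1_{S+m}-1_{S+m-e}\right)
\end{equation}
almost everywhere. We always choose each $S$ to have a facet that is parallel to no facet of $P_0$ and to no other facet of the simplices defining the keys. A small rational perturbation of the apexes achieves this.

We call $T\subset\R^n$ a \textit{tiling set} for $P$ if $\sum_{t\in T}1_{P+t}=1$ almost everywhere.

\begin{Lemma}\label{lem_key}
Let $T$ be a tiling set for $P$ and $(S,M,e)$ one of the keys. Suppose that the points $t+m$, for $(t,m)\in T\times M$, are distinct and more than $2\operatorname{diam}S$ apart. Then $T+M$ is invariant under translation by $e$.
\end{Lemma}

\begin{proof}
Let $F$ be the special facet of $S$. The locally finite sum $\sum_t1_{P+t}$ has no jump across any hyperplane parallel to $F$. By \eqref{eq_key}, its jumps come only from $F+T+M$ and, with the opposite sign, from $F+T+M-e$. So these two sets agree up to a null set in each such hyperplane. Each is a locally finite union of disjoint translates of $F$. Hence they are equal and have the same components.
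\end{proof}

We will also use a direct consequence of \eqref{eq_key}. Suppose that for every key the points $t+m$ are distinct and $T+M$ is invariant under $e$. Then the bumps and dents cancel, so $T$ is a tiling set for $P$ if and only if it is one for $P_0$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Fix a nonempty set $W$ of Wang tiles. We pass from $W$ to a coloring problem, then to a local system, and then to a tile.

\subsection{Three Colorings of the Integers}

A \textit{color} is a tuple $(\rho;\lambda,u;\lambda',u';\omega)$, where $\rho\in\Z_{256}$, $(\lambda,u)$ is an $8$-signature, $(\lambda',u')$ is a $4$-signature and $\omega\in W$. It must satisfy two rules.
\begin{itemize}
\item[(R1)] If $\rho$ is odd, then $(\lambda,u)=(0,\rho)$.
\item[(R2)] If $j=\ord(u-1)$ is $2$ or $3$, then $\lambda'\equiv\lambda+j\pmod 4$ and $u'\equiv(u-1)/(-2)^j\pmod{16}$.
\end{itemize}
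Let $(\alpha,\beta,\gamma)$ be a permutation of $(1,2,3)$. A triple of colors is \textit{aligned} in this order if $\lambda_\alpha=\lambda_\beta\neq\lambda_\gamma$ and $u_\alpha\equiv u_\beta\equiv1\pmod8$. Let $R$ be the set of triples of colors that satisfy (R3), and that satisfy (R4)--(R6) for every order in which they are aligned.
\begin{itemize}
\item[(R3)] $\rho_1+\rho_2+\rho_3=0$, and the signatures $(\lambda_i,u_i)$ are admissible.
\item[(R4)] The signatures $(\lambda_i',u_i')$ are admissible.
\item[(R5)] If $\lambda_\alpha'=\lambda_\beta'\neq\lambda_\gamma'$, then $\omega_\alpha=\omega_\beta$.
\item[(R6)] If $\lambda_\alpha'=\lambda_\gamma'\neq\lambda_\beta'$ and $u_\alpha'\equiv u_\gamma'\pmod4$, then $\omega_\gamma$ fits to the east of $\omega_\alpha$, and $\omega_\beta$ fits to the north of $\omega_\alpha$.
\end{itemize}
Three colorings $g_1,g_2,g_3$ of $\Z$ form a \textit{solution} if $(g_1(x),g_2(y),g_3(z))\in R$ whenever $x+y+z=0$, and the parity of the entry $\rho$ of $g_3(z)$ alternates with $z$.

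\begin{Lemma}\label{lem_color}
A solution exists if and only if $W$ tiles the plane. In a solution, $g_1$ is not periodic.
\end{Lemma}

\begin{proof}
Suppose that $W$ tiles the plane. For an integer $N\equiv2\pmod3$, put $N'=N-(-2)^{\nu(N)}$. Both $N$ and $N'$ are nonzero. Give $N$ the color consisting of $N\bmod256$, the $8$-signature of $N$, the $4$-signature of $N'$, and the Wang tile at position $(\nu(N),\nu(N'))$. Rules (R1) and (R2) hold, and (R3) holds whenever $N_1+N_2+N_3=0$.

If such a triple is aligned, then $\nu(N_\alpha)=\nu(N_\beta)=k$ and $\nu(N_\gamma)=k+1$ for some $k$. Since $2(-2)^k+(-2)^{k+1}=0$, we get $N_1'+N_2'+N_3'=0$, which gives (R4). In (R5), the two Wang tiles come from the same position. In (R6), the tiles $\omega_\alpha,\omega_\beta,\omega_\gamma$ come from positions $(k,m)$, $(k,m+1)$, $(k+1,m)$ for some $m$. So the colors of $3x-1$, $3y-1$ and $3z+2$ define a solution $g_1(x),g_2(y),g_3(z)$.

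Conversely, take a solution, and write $\rho_i(x),\lambda_i(x),\dots$ for the entries of $g_i(x)$.

\medskip\noindent\textit{The first ruler.}
By (R3), the functions $\rho_i$ are affine with a common slope $\sigma$. By the alternation, $\sigma$ is odd. So each $H_i^0=\{x:\rho_i(x)\text{ is odd}\}$ is a class modulo $2$. The sum of these classes is odd, because three odd residues cannot add up to zero. By (R1), they form a level of depth $0$, label $0$ and step $2\sigma$. Lemma \ref{lem_ruler} gives levels $(H_i^k)$ of all depths $k$, with label $k$ and steps $\delta_k$ satisfying $\delta_{k+1}\equiv-\delta_k\pmod{128}$.

A shift by an odd multiple of $2^{k+1}$ changes $u_1$ on $H_1^k$. So $g_1$ has no nonzero even period, and hence no nonzero period.

\medskip\noindent\textit{A second ruler for each $k$.}
For each $k\geq0$ choose an order $(\alpha_k,\beta_k,\gamma_k)$, in such a way that $\alpha_{k+1}=\gamma_k$. Fix $k$, omit it from these indices, and define
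\begin{align*}
A&=\{x\in H_\alpha^k:u_\alpha(x)\equiv1\ (\mathrm{mod}\ 8)\},&
A_*&=\{x\in A:u_\alpha(x)\equiv9\ (\mathrm{mod}\ 16)\},\\
B&=\{y\in H_\beta^k:u_\beta(y)\equiv1\ (\mathrm{mod}\ 8)\},&
B_*&=\{y\in B:u_\beta(y)\equiv9\ (\mathrm{mod}\ 16)\},\\
C&=\{z\in H_\gamma^{k+1}:u_\gamma(z)\equiv1\ (\mathrm{mod}\ 4)\},&
C_*&=\{z\in C:u_\gamma(z)\equiv5\ (\mathrm{mod}\ 8)\}.
\end{align*}
The sets on the left are classes modulo $2^{k+3}$, and those on the right are classes modulo $2^{k+4}$. Let $x\in A$, $y\in B$ and $z=-x-y$. By Lemma \ref{lem_ruler}, $z\in H_\gamma^{k+1}$ and $2u_\gamma(z)=u_\alpha(x)+u_\beta(y)$. Thus $z\in C$ and the triple is aligned, so (R4)--(R6) apply to it. If $x\in A_*$ and $y\in B_*$, the same identity gives $z\in C\setminus C_*$. Hence
\[
A_*+B_*+C_*=2^{k+3}+2^{k+4}\Z .
\]

By (R2), $\lambda'=k+3$ on each of $A_*,B_*,C_*$. Also by (R2), a shift by $2^{k+4}$ changes $u'$ by $-\delta_k$ on $A_*$ and $B_*$, and by $\delta_{k+1}$ on $C_*$. These changes agree modulo $16$. So $(A_*,B_*,C_*)$ is a level of depth $k+3$ for the primed signatures. By (R4) and Lemma \ref{lem_ruler}, it is the first of a sequence of levels $(A_m^k,B_m^k,C_m^k)$ of depth $m$ and label $m$, for $m\geq k+3$.

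\medskip\noindent\textit{Consecutive rulers agree.}
We claim that
\begin{equation}\label{eq_agree}
C_m^k=A_m^{k+1}\qquad(m\geq k+4).
\end{equation}
Both sides refer to the same coloring, since $\alpha_{k+1}=\gamma_k$. The set $A_{k+4}^{k+1}$ is a class modulo $2^{k+5}$. It lies in $C\setminus C_*=C_{k+3}^k+2^{k+3}$, and $\lambda'$ is always $k+4$ on it. So \eqref{eq_unique} proves the claim for $m=k+4$. It then proves it for all larger $m$ by induction.

\medskip\noindent\textit{The Wang tiling.}
Let $x\in A_m^k$ and $y\in B_m^k$ with $u_\alpha'(x)+u_\beta'(y)\not\equiv0\pmod8$. By Lemma \ref{lem_ruler}, $\lambda_\gamma'(-x-y)$ is $m+1$ or $m+2$. So (R5) gives $\omega_\alpha(x)=\omega_\beta(y)$. Any two values of $x$ have such a $y$ in common, and every $y$ occurs for some $x$. Hence $\omega_\alpha$ on $A_m^k$ and $\omega_\beta$ on $B_m^k$ have one constant value, which we call $\omega(k,m)$.

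For $m\geq k+4$, choose $x\in A_m^k$ and $z\in C_m^k$ with $u_\alpha'(x)\equiv u_\gamma'(z)\pmod4$. By Lemma \ref{lem_ruler}, $-x-z\in B_{m+1}^k$. By (R6) and \eqref{eq_agree}, $\omega(k+1,m)$ fits to the east of $\omega(k,m)$, and $\omega(k,m+1)$ fits to its north. So $W$ tiles the region $0\leq k\leq m-4$. This region contains arbitrarily large squares, and by compactness $W$ tiles the plane.
\end{proof}

\subsection{The Local System}

\begin{Lemma}\label{lem_system}
Let $n\geq6$. From $W$ one can compute an integer $Q\ge2$ and a local system over $G=\Z_Q^{\,n-4}$ that is solvable if and only if $W$ tiles the plane. No function satisfying the system is invariant under a nonzero multiple of $e_1$.
\end{Lemma}

\begin{proof}
We first describe a circuit. A \textit{bit} is an unknown function from sites to $\{0,1\}$. A \textit{gate} is a relation $B+B'=B''$ among three bits, with addition in $\Z$. Take a bit $B_\tau$ for each $\tau=(\tau_1,\tau_2,\tau_3)\in R$, and one bit that is required to be $0$. Starting from the zero bit, a chain of gates with new bits for the partial sums computes any sum of distinct bits $B_\tau$. Form in this way
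\[
U=\sum_{\tau\in R}B_\tau,\qquad
V_{i,\xi}=\sum_{\tau_i=\xi}B_\tau,\qquad
\Pi=\sum_{\rho(\tau_3)\text{ odd}}B_\tau ,
\]
where $i=1,2,3$ and $\xi$ runs over all colors. We require the following.
\begin{itemize}
\item[(a)] $U=1$ at every site.
\item[(b)] $V_{1,\xi}$ depends only on $s$, $V_{2,\xi}$ only on $t$, and $V_{3,\xi}$ only on $s+t$.
\item[(c)] $\Pi(s,t)-s-t$ is constant modulo $2$.
\end{itemize}
Condition (a) selects one triple of $R$ at each site. Condition (b) says that this triple has the form $(g_1(s),g_2(t),g_3(-s-t))$, and (c) is the alternation. Conversely, a solution determines the $B_\tau$, and all partial sums are then $0$ or $1$. So the circuit is satisfiable exactly when the coloring problem has a solution.

Assign distinct odd primes to the gates and to the bits, with all gate primes smaller than all bit primes. Let $Q$ be twice their product. Since $n-4\geq2$, each prime divisor of $Q$ provides two independent coordinates. By the Chinese remainder theorem, all these coordinates can be prescribed independently.

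Give each bit $B$ one coordinate $b$ modulo its prime. The bit will be represented by $Db$. For a gate $B+B'=B''$ with prime $p$, let $a,a'$ be the two coordinates modulo $p$. Impose the three wires
\[
(a,b),\qquad(a',b'),\qquad(a+a',b'').
\]
By Lemma \ref{lem_wire}, $Db$, $Db'$ and $Db''$ are $\{0,1\}$-valued functions of the site, and they satisfy the gate modulo $p$. Since $p\geq3$, they satisfy it in $\Z$.

The zero bit and condition (a) are imposed by \eqref{eq_shift} with $v=v_3$. For (b), require the coordinates of $V_{1,\xi}$, $V_{2,\xi}$ and $V_{3,\xi}$ to be invariant under $e_4$, $e_1$ and $e_1-e_4$, respectively.

For (c), let $a_1,a_2$ be the two coordinates modulo $2$. Use \eqref{eq_shift} to require that
\begin{itemize}
\item $a_1$ is invariant under $e_2$, $e_3$ and $e_1-e_4$, and $a_1(x+e_1+e_4)=a_1(x)+1$;
\item $a_2$ is invariant under $e_1$, $e_4$ and $e_2-e_3$, and $a_2(x+e_2+e_3)=a_2(x)+1$.
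\end{itemize}
The first line says that $a_1(x)=\chi(x_1+x_4)$, where $\chi:\Z\to\Z_2$ satisfies $\chi(j+2)=\chi(j)+1$. The successive differences of $\chi$ alternate, so $Da_1(x)=x_1+x_4+\kappa_1$ for a constant $\kappa_1$. In the same way $Da_2(x)=x_2+x_3+\kappa_2$. Both constants can be chosen freely. Thus $a_1+a_2$ is invariant under $v_3-v_2$ and
\[
D(a_1+a_2)=s+t+\kappa_1+\kappa_2 .
\]
Impose the wire between $a_1+a_2$ and the coordinate of $\Pi$. This gives (c), and the local system is complete.

Every function $f$ satisfying the system gives a satisfying assignment of the circuit. If $f$ is invariant under $Ne_1$, then $g_1$ has period $N$, so $N=0$ by Lemma \ref{lem_color}.

Conversely, given a satisfying assignment, put $b(x)=-x_3B(s,t)$ for each bit. For each gate put $a(x)=x_1B(s,t)$ and $a'(x)=x_1B'(s,t)$. Then $Db=B$, $Da=B$ and $Da'=B'$. All the required invariances hold, because $v_3-v_2$ does not change $x_1$, and $v_2$, $e_4$, $e_1$, $e_1-e_4$ do not change $x_3$. Choose $a_1,a_2$ so that $\kappa_1+\kappa_2$ is the constant in (c), and set the unused coordinates to zero. By Lemma \ref{lem_wire}, all equations hold.
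\end{proof}

\subsection{The Tile}

We now turn the local system into a polyhedron. We may assume that $\varepsilon\leq\frac14$ is rational. Put $k=n-4$ and write points of $\R^n$ as $y=(x,z)\in\R^4\times\R^k$. Identify $G$ with $\{0,\dots,Q-1\}^k$ and let $\Gamma=\Z^4\times Q^{-1}\Z^k$.

The plan is that the tiles over each $c\in\Z^4$ form a rigid layer, shifted by $f(c)/Q$ in the $z$ directions. Between the layers there will be small cavities, and each equation will say that one family of cavities is filled exactly once.

Number the equations $1,\dots,N$, with shapes $O_j$ and sets $E_{j,c}$. The unit cubes of $\R^4$ centered at the points of $O_j$ have a common point $w_j$. We take $w_j=v/2$ for a pair $\{0,v\}$, and $w_j=(-\frac12,\frac12,\frac12,0)$ for the triangle. Choose distinct rational points $z_0,z_1,\dots,z_N$ in the open cube $(-\frac12,-\frac12+\frac1Q)^k$. Choose a rational $r>0$ so that their closed $r$-neighborhoods are disjoint and lie in this cube. In particular $r<\frac1{2Q}$. Put
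\[
y_j=(w_j,z_j),\qquad \eta=\varepsilon/100,\qquad r'=\eta r/20 .
\]

\medskip\noindent\textbf{Cells.}
For $\gamma=(\gamma_1,\gamma_2)\in\Gamma$, call the point $y_j+\gamma$ a \textit{junction}, and call the elements of $O_j+\gamma_1$ its \textit{owners}. The $r$-neighborhoods of the junctions are pairwise disjoint. We first enlarge the owners slightly near each junction, so that no other cube reaches it. For $c\in\Z^4$ put
\[
h_c(x)=-\tfrac12\|x-c\|_2^2,\qquad
\varphi_c(y)=\sum_{y_*}\eta\max(0,\,r-|y-y_*|),
\]
where the sum is over the junctions $y_*$ of which $c$ is an owner. Define the \textit{cell}
\[
\Omega_c=\{y: h_c(x)+\varphi_c(y)\geq h_{c'}(x)+\varphi_{c'}(y)\text{ for all }c'\in\Z^4\}.
\]
For $c\ne c'$, the difference of the two sides is piecewise affine. Its gradient is $(c-c',0)+\theta$ with $\|\theta\|_1\leq\eta$, which is nonzero. So the cells are polyhedral and tile $\R^n$. They satisfy $\Omega_c+\gamma=\Omega_{c+\gamma_1}$ for $\gamma\in\Gamma$. Since $0\leq\varphi_c\leq\eta$,
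\begin{equation}\label{eq_sandwich}
\{|x|\leq\tfrac12-\eta\}\subset\Omega_0\subset\{|x|\leq\tfrac12+\eta\}.
\end{equation}

The $2r'$-neighborhood of a junction meets only the cells of its owners. Indeed, suppose that $c$ is an owner, $c'$ is not, and $\Omega_{c'}$ meets this neighborhood. By \eqref{eq_sandwich}, $|c-c'|\leq1$. We have $h_{c'}\leq h_c$ at the junction, so $h_{c'}-h_c\leq8r'$ in the neighborhood. But there $\varphi_{c'}=0$ and $\varphi_c\geq\eta(r-2r')>8r'$, a contradiction. All owners have the same value of $\varphi$ in this neighborhood. So each of its points lies in the cell of an owner with the largest $h_c$.

\medskip\noindent\textbf{Lenses.}
Let $\bar c_j$ be the centroid of $O_j$. Define the convex polytope
\begin{equation}\label{eq_lens}
X_j=\{y:(c-\bar c_j)\cdot(x-w_j)\leq\eta\,(r'-|y-y_j|)\text{ for all }c\in O_j\}.
\end{equation}
It contains $y_j$ in its interior. The left sides add up to zero, so $X_j$ lies within distance $r'$ of $y_j$. Since $w_j$ has the same Euclidean distance from all points of $O_j$, the left side for $c$ is $h_c$ minus the average of the $h_{c'}$ over $c'\in O_j$. Therefore a facet of $X_j$ on which the inequality for $c$ is tight lies in $\Omega_c$, with $\Omega_c$ on its outer side.

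The translates $X_j+\gamma$, $\gamma\in\Gamma$, are the \textit{lenses}. They are pairwise disjoint. Let $\mathcal X$ be their union, and put $\Omega=\Omega_0\cap\{|z|\leq\frac12\}$. Let $P_0$ be the closure of the interior of
\begin{equation}\label{eq_tile}
(\Omega\setminus\mathcal X)\ \cup\ \bigcup_{j=1}^N\ \bigcup_{c\in O_j}\ \bigcup_{g\in E_{j,c}}\bigl(X_j+(-c,\,g/Q)\bigr).
\end{equation}
Every lens that is removed or added here lies in $\{|z|<\frac12\}$ and has $0$ among its owners.

\medskip\noindent\textbf{Keys.}
We add one key $(S_i,M_i,e_i)$ for each $i=1,\dots,n$. For $i>4$, place $S_i$ near $e_i/2$ and take $M_i=\{0\}$. For $i\leq4$, place $S_i$ near $(e_i/2,z_0)$ and take $M_i=M:=\{(0,g/Q):g\in G\}$. The polyhedron $P_0$ coincides with $K$ near all the places involved. Choose $S_i$ with diameter less than $r'$ and with its base in the facet of $K$ with outer normal $e_i$. Make it so flat that each of its other facets has an outer normal $e_i+\theta$ with $\|\theta\|_1\leq\eta$.

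The result is our tile $P$. It is a polyhedron computable from $W$. By \eqref{eq_sandwich} and the sizes of the lenses and keys, $(1-\varepsilon)K\subset P\subset(1+\varepsilon)K$.

\begin{Lemma}\label{lem_star}
$P$ is star-shaped and homeomorphic to a ball.
\end{Lemma}

\begin{proof}
We show that $\mathbf n\cdot y>0$ whenever $y$ lies on a boundary facet of $P$ with outer normal $\mathbf n$. Note that $|y|\leq1$. The claim is clear for the facets in the hyperplanes bounding $\{|z|\le\frac12\}$, and for the facets of the keys. Two other kinds remain.

On a facet between $\Omega_0$ and $\Omega_c$, we may take $\mathbf n=(c,0)+\theta$ with $\|\theta\|_1\leq\eta$. There $c\cdot x\geq\frac12\|c\|_2^2-\eta$, so $\mathbf n\cdot y\geq\frac12-2\eta>0$.

Now consider a lens whose set $O$ of owners contains $0$. Let $\bar c$ be the centroid of $O$, and let $w$ be the $\R^4$-component of the junction. All nonzero $c\in O$ have the same Euclidean length $L$, and $c\cdot w=L^2/2$ for each of them. Hence
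\[
(c-\bar c)\cdot w=\frac{L^2}{2\,\#O}\geq\frac14\quad(c\neq0),
\qquad
(0-\bar c)\cdot w=-\frac{(\#O-1)L^2}{2\,\#O}\leq-\frac14 .
\]
A facet of the lens that faces $\Omega_c$ has a normal $(c-\bar c,0)+\theta$ pointing out of the lens, with $\|\theta\|_1\le\eta$. On that facet, the product of this normal with $y$ differs from $(c-\bar c)\cdot w$ by at most $4r'+\eta<\frac14$. If the lens belongs to $P$, then only its facets with $c\neq0$ lie on the boundary of $P$, and the product is positive. If it does not, then only its facets with $c=0$ do, and the outer normal of $P$ is the opposite one. The product is again positive.

There are finitely many facets, so $\mathbf n\cdot(y-o)>0$ on all of them for every $o$ in a small ball around the origin. Almost every ray from $o$ meets the boundary only in the relative interiors of facets, and it leaves $P$ at each such point. So it meets $P$ in a segment starting at $o$. Since $P$ is the closure of its interior, it is star-shaped with respect to $o$. A compact set that is star-shaped with respect to all points of a ball around the origin has a positive continuous radial function. It is therefore homeomorphic to a ball.
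\end{proof}

\subsection{Tiling the Space}

For $f:\Z^4\to G$ put
\[
T_f=\{(x,\ f(x)/Q+m):x\in\Z^4,\ m\in\Z^k\}.
\]
We show that, up to translation, the tiling sets for $P$ are exactly the sets $T_f$ for which $f$ satisfies the local system. Let $T$ be a tiling set containing $0$.

\begin{itemize}
\item Since $P\supset(1-\varepsilon)K$, distinct points of $T$ are at least $\frac34$ apart. By Lemma \ref{lem_key} for the keys with $i>4$, the set $T$ is a union of cosets of $\{0\}\times\Z^k$. Any two of these cosets contain points whose $z$-components are at most $\frac12$ apart. So distinct cosets project to points of $\R^4$ that are at least $\frac34$ apart.

\item It follows that the points $t+m$, for $(t,m)\in T\times M$, are distinct and at least $1/Q$ apart. By Lemma \ref{lem_key} for the keys with $i\leq4$, the set $T+M$ is invariant under $\Z^4\times\{0\}$. So it contains $\Gamma$. The projection of $T$ to $\R^4$ then contains $\Z^4$, and by the separation it contains nothing else. Over each $x\in\Z^4$ there is exactly one coset, and it lies in $\Gamma$. Thus $T=T_f$ for some $f$.

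\item Now let $f$ be arbitrary. The keys cancel along $T_f$, so we may replace $P$ by $P_0$. The translates of $\Omega$ along $T_f$ tile $\R^n$. Since $\mathcal X$ is invariant under $\Gamma$, the translates of $\Omega\setminus\mathcal X$ tile $\R^n\setminus\mathcal X$. By \eqref{eq_tile}, the number of tiles covering the lens $X_j+(x,g/Q+m)$ is
\[
\#\{c\in O_j: g\in E_{j,c}+f(x+c)\}.
\]
So $T_f$ is a tiling set if and only if $f$ satisfies \eqref{eq_local} for every equation.
\end{itemize}

By Lemma \ref{lem_system}, $P$ tiles $\R^n$ if and only if $W$ tiles the plane. If a tiling set $T_f$ were periodic, its periods would form a subgroup of finite index in $\Gamma$. This subgroup would contain a nonzero multiple of $e_1$, which Lemma \ref{lem_system} excludes. Together with Lemma \ref{lem_star}, this gives the three properties in Theorem \ref{thm_main}. Undecidability follows from Theorem \ref{thm_berger}. \qed

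\medskip
\noindent\textbf{Remark 1}. If $W$ is one Wang tile with four equal colors, then $P$ is aperiodic. So the existence of star-shaped aperiodic tiles arbitrarily close to the cube does not depend even on Berger's theorem.

\medskip
\noindent\textbf{Remark 2}. Every tiling set for $P$ is also a tiling set for the cube $K$. The perturbation only selects some of the ordinary cube tilings, and it is undecidable whether it selects any.

\section{Proof of Theorem \ref{thm_ball}}\label{sec_ball}

Here we start from an intermediate result in the proof of Theorem \ref{thm_dl}.

\begin{Theorem}[{\cite[Section 2, steps 1--3]{dl26}}]\label{thm_cyclic}
From a finite set $W$ of Wang tiles one can compute an integer $m\geq1$ and a finite set $F\subset\Z^2\times\Z_m$ such that $F$ tiles $\Z^2\times\Z_m$ by translations if and only if $W$ tiles the plane.
\end{Theorem}

Let $F\subset\Z^2\times\Z_m$ be finite and nonempty, and write its elements as $f=(\bar f,f_3)$. We construct a polyhedral ball whose tilings correspond to those of $F$. It is a chain of thin saddle-shaped sheets.

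\subsection{The Chain of Sheets}

As in \cite{gk}, we first stack shifted copies of $F$. Choose $N\ge1$ at least as large as the diameter of the projection of $F$ to $\Z^2$, and put $q=4N^2$. Let $a_0,\dots,a_{q-1}$ list, with multiplicity, the vectors $b+\delta$ with $b\in\{0,\dots,N-1\}^2$ and $\delta\in\{0,1\}^2$. Take $a_0=0$. Give each pair $(f,j)\in F\times\{0,\dots,q-1\}$ the \textit{position} $\bar f+a_j$.

For fixed $f$ and $b$, the four positions $\bar f+b+\delta$ form a $4$-cycle of the square grid. The union of all these cycles, with multiplicity, is a multigraph with even degrees. It is connected by the choice of $N$. An Euler circuit visits each point as often as that point occurs as a position. So we can list all pairs $(f,j)$ in such a way that consecutive pairs have adjacent positions.

Put $h=qm$. If $(f,j)$ is the $i$th pair, let $y_i\in\Z^3$ be the point over its position whose height lies in $[10hi,\,10hi+h)$ and is congruent to $qf_3+j$ modulo $h$. Let $Y_j$ be the set of points obtained from the pairs with second entry $j$.

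Define the \textit{sheet}
\[
\Sigma=\{(x,z)\in\R^2\times\R:|x|\leq\tfrac12,\ \psi(x)\leq z\leq\psi(x)+1\},\qquad
\psi(x)=\tfrac{15h}{2}\bigl(|x_1+x_2|-|x_1-x_2|\bigr).
\]
It is a polyhedral ball, and its translates by $\Z^3$ tile $\R^3$. On the sides $x_1=\pm\frac12$ we have $\psi=\pm15hx_2$, and symmetrically on the other two sides. Consider two of these translates with height difference $\Delta$.
\begin{itemize}
\item If their positions are adjacent, they meet in a parallelogram when $|\Delta|\leq15h-1$, and they are disjoint when $|\Delta|>15h+1$.
\item If their positions are equal or diagonally adjacent, they are disjoint when $|\Delta|>1$.
\end{itemize}
The heights of consecutive points $y_i$ differ by between $9h$ and $11h$. The heights of all other pairs differ by more than $19h$. So in $P_0=\bigcup_i(\Sigma+y_i)$, consecutive sheets meet in a disk and all other sheets are disjoint. Hence $P_0$ is a ball.

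We add four small keys. For each of the vectors $e=(1,0,0)$, $(0,1,0)$ and $(1,0,q)$, take $M=Y_0$. Let $S$ lie in $\Sigma+e$, with its base inside the parallelogram $\Sigma\cap(\Sigma+e)$. For $e=(0,0,h)$, take $M=\{0\}$. Let $S$ lie in $\Sigma+y_2+e$, with its base inside the parallelogram where this sheet meets $\Sigma+y_1$.

Each bump and each dent is based on a wall between a sheet of $P_0$ and a sheet that does not belong to $P_0$. If the keys are small enough, the resulting polyhedron $P$ is therefore still a ball.

\subsection{Tiling the Space}

Fix a small Euclidean ball inside $\Sigma$. Choose the keys to avoid its translates by $\Z^3$ and to be much smaller than it. In a tiling with $P$, the copies of this ball in the various sheets have disjoint interiors. So the hypothesis of Lemma \ref{lem_key} holds for all four keys.

Let $T$ be a tiling set for $P$ containing $0$. By Lemma \ref{lem_key}, $T$ is invariant under $(0,0,h)$, and $A=T+Y_0$ is invariant under $\Lambda=\Z^2\times q\Z$. So the keys cancel, and $T$ is a tiling set for $P_0$. The first invariance also gives $T+Y_j=A+(a_j,j)$. Hence $A$ is a tiling set for
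\[
\bigcup_{j=0}^{q-1}\bigl(\Sigma+(a_j,j)\bigr).
\]
This set is a fundamental domain for $\Lambda$, so $A$ is a single coset of $\Lambda$. Since $Y_0\subset\Lambda$ and $0\in T$, we have $A=\Lambda$. Thus the translates of $Y_0$ along $T$ partition $\Lambda$. Under the natural map $\Lambda\to\Lambda/\Z(0,0,h)\cong\Z^2\times\Z_m$, the set $Y_0$ goes bijectively to $F$. So $T$ gives a tiling of $\Z^2\times\Z_m$ with $F$, which is periodic if $T$ is.

Conversely, a tiling with $F$ lifts to a set $T\subset\Lambda$ that is invariant under $(0,0,h)$ and along which the translates of $Y_0$ partition $\Lambda$. The same identities show that $T$ is a tiling set for $P_0$, and hence for $P$.

By Theorems \ref{thm_berger} and \ref{thm_cyclic}, translational tiling with a polyhedral ball is undecidable. Finally, some $F$ tiles $\Z^2\times\Z_m$ but has no periodic tiling. Otherwise we could decide whether $F$ tiles by searching in parallel for a periodic tiling and for a finite region that cannot be covered. The ball built from such an $F$ is aperiodic. \qed

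\section{Conclusion}\label{sec_conclude}

We have shown that in dimensions $6$ and above, the convexity in Theorem \ref{thm_vm} cannot be replaced by star-shapedness, by closeness to a convex tile, or by both. We have also shown that the theorem on disks has no analogue for balls in $\R^3$.

We do not know whether $6$ is the least dimension for Theorem \ref{thm_main}. In our construction, two dimensions carry the sites, two carry the wires, and two carry the values of $f$.

\begin{Problem}
Is there a star-shaped aperiodic translational tile in $\R^3$, $\R^4$ or $\R^5$?
\end{Problem}

\begin{Problem}
Is there an $\varepsilon>0$ such that every translational tile $P\subset\R^3$ with $(1-\varepsilon)K\subset P\subset(1+\varepsilon)K$ has a periodic tiling?
\end{Problem}

\end{document}
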